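# Duality for residual intersections under weaker depth and generation hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Eisenbud and Ulrich that their duality for residual intersections holds with $G_{s-1}$ in place of $G_s$. We also weaken its depth hypotheses: the middle duality uses only about half as many powers of $I$, with smaller depths, and $R/I$ need not be Cohen–Macaulay. For projective local complete intersections we find the exact cohomological condition for duality in large degree. We also strengthen the Chardin–Naéliton–Tran duality for symmetric powers over Gorenstein rings, and remove the reducedness hypothesis from the Eisenbud–Ulrich Jacobian socle theorem.

## 1. Introduction

Let $R$ be a Gorenstein local ring of dimension $d$, and let $I$ be a proper ideal of height $g$. Let $J=(a_1,\dots,a_s)\subset I$, with $s\ge g$, be such that $K=J:I$ has height at least $s$. If $K\ne R$, it is an *$s$-residual intersection* of $I$. It is convenient to allow $K=R$ as well. Put
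$$t=s-g,\qquad M_w=I^w/JI^{w-1},\qquad \Sigma_w=\operatorname{Sym}^w(I/J),\qquad \omega=\operatorname{Ext}^s_R(R/K,R).$$
Thus $\omega=\omega_{R/K}$ when $\operatorname{ht}K=s$. We call an $R/K$-module *MCM* if it is zero or Cohen–Macaulay of dimension $d-s$.

Write $\nu$ for the minimal number of generators. The ideal $I$ satisfies $G_r$ if $\nu(I_P)\le\operatorname{ht}P$ for all primes $P\supset I$ of height $<r$, and $G_\infty$ if this holds for all $r$. It is *strongly Cohen–Macaulay* if all its Koszul homology modules $H_i(I)$ are Cohen–Macaulay. The conditions we impose on these modules do not depend on the chosen generators.

### Known results

Consider the depth conditions
$$\operatorname{depth}R/I^j\ge d-g-j+1\qquad(1\le j\le m).\tag{$*_m$}$$

* Building on [U], Eisenbud and Ulrich [EU, Theorem 2.2] proved that $G_s$ and $(*_t)$ make $M_u$ and $M_{t+1-u}$ dual, through multiplication, for $1\le u\le t$.
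* For $t=1$, van Straten and Huneke showed that $I/J$ is self-dual whenever $R/I$ is Cohen–Macaulay [EU, Theorem 2.1].
* Eisenbud and Ulrich conjectured that $G_{s-1}$ and $(*_t)$ suffice for duality [EU, Conjecture 2.3]. They weakened $G_s$ under an extra assumption: that $I$ has a deformation satisfying $G_s$ whose Koszul homology modules $H_0,\dots,H_t$ are Cohen–Macaulay [EU, Theorem 2.6].
* Chardin, Naéliton and Tran [CNT] proved that $\Sigma_u$ and $\Sigma_{t+1-u}$ are dual when $I$ is strongly Cohen–Macaulay, with no condition $G_r$.

To my knowledge these are the best results on these dualities, and the conjecture has remained open. All of them require $R/I$ to be Cohen–Macaulay. Later work treats the generators and depth of $K$ [BH, H2], and a different self-duality for high powers of $I$ [EHU].

### New results

In §3 we construct, with no further hypotheses, a map
$$\mu:\Sigma_{t+1}\longrightarrow\omega .$$
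Throughout, $u$ and $v$ denote integers with
$$1\le u\le v,\qquad u+v=t+1.$$

**Theorem A.** *Assume*

(A0) $\operatorname{depth}R/I^j\ge(d-g-j+1)-(u-1)$ *for* $1\le j\le v$.

*Assume also one of the following, where $P$ ranges over the primes containing $I$ of height at most $s-2$.*

(A1) *$I$ satisfies $G_{s-1}$, and $\operatorname{depth}(R/I^j)_P\ge\operatorname{ht}P-g-j+1$ for $1\le j\le v$.*

(A2) *$I$ satisfies $G_{g+v-1}$, and $\operatorname{depth}H_i(I)_P\ge\operatorname{ht}P-g$ for $0\le i<v$.*

*Then $M_u$ and $M_v$ are MCM, and the pairing $(x,y)\mapsto\mu(xy)$ on $\Sigma_u\times\Sigma_v$ descends to a perfect pairing $M_u\times M_v\to\omega$.*

The conditions $(*_m)$ localize, so $G_{s-1}$ and $(*_v)$ imply (A0) and (A1). If $K$ is proper, the case $u=1$ also shows that $K=\operatorname{ann}M_1$ has height exactly $s$. Hence:

**Corollary.** *Conjecture 2.3 of [EU] is true.*

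Alternative (A2) gives the dualities of [EU, Theorem 2.6] for $1\le u\le t$ without any deformation (see Lemma 5). Under the hypotheses of [EU, Theorem 2.2], our pairing is again multiplication followed by a map $M_{t+1}\to\omega$ (Remark 7).

**Theorem B.**

1. *Suppose that for $0\le i<v$ we have $\operatorname{depth}H_i(I)\ge d-g-(u-1)$, and $\operatorname{depth}H_i(I)_P\ge\operatorname{ht}P-g$ for all primes $P\supset I$ of height at most $s-2$. Then $\Sigma_u$ and $\Sigma_v$ are MCM, and $\mu(xy)$ is a perfect pairing $\Sigma_u\times\Sigma_v\to\omega$.*
2. *Suppose that $K\neq R$ and $\operatorname{depth}H_i(I)\ge d-g$ for $0\le i\le t$. Then $R/K$ is Cohen–Macaulay of dimension $d-s$, the map $\mu$ is an isomorphism, and the truncated symmetric algebra $R/K\oplus\Sigma_1\oplus\dots\oplus\Sigma_{t+1}$ is Gorenstein.*

This contains both the van Straten–Huneke theorem and the Gorenstein case of the duality of [CNT].

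For local complete intersections we can say exactly which cohomology obstructs duality.

**Theorem C.** *Let $R=\Bbbk[x_1,\dots,x_d]$ be a polynomial ring over a field, with homogeneous maximal ideal $\mathfrak m$, and let $g<s\le d$. Let $I$ be a homogeneous ideal of height $g$ that is a complete intersection of height $g$ locally at each point of $V(I)\setminus\{\mathfrak m\}$. Consider the condition*
$$H_{\mathfrak m}^{\,w-j+p}(R/I^j)=0\quad\text{for } w\in\{u,v\},\ \ 1\le j\le w,\ \ -1\le p\le d-s.\tag{V}$$

1. *If* (V) *holds, the conclusion of Theorem A holds for every $s$-generated $J\subset I_{\mathfrak m}$ with $\operatorname{ht}(J:I_{\mathfrak m})\ge s$.*
2. *There is a number $\delta_0$, depending only on $I$, with the following property. If that conclusion holds for one such $J$ generated by $s$ forms of a single degree $\delta\ge\delta_0$, then* (V) *holds.*

Condition (V) for all pairs $(u,v)$ together is exactly $(*_t)$. So for such $I$ and $J$, the depth hypothesis of [EU] is necessary and sufficient for all the dualities at once, while a single duality can need much less.

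Finally, we answer the question raised in [EU] of whether their Jacobian theorem needs $I$ to be radical.

**Theorem D.** *Let $R=\Bbbk[x_1,\dots,x_d]$ with $\operatorname{char}\Bbbk=0$, and let $s=d$. Suppose that $I$ is homogeneous and satisfies $G_d$ and $(*_t)$. Suppose that $a_1,\dots,a_d$ are forms of one degree $\delta$ and that $J:I$ is a $d$-residual intersection. Then $\Delta=\det(\partial a_i/\partial x_j)$ lies in $I^{t+1}$ and generates the socle of $I^{t+1}/JI^t\cong\omega_{R/K}$.*

In [EU, Theorem 7.10] this is proved assuming also that $I$ is radical and that $\nu(I_P)\le\operatorname{ht}P-1$ for $g<\operatorname{ht}P<d$. The case of principal $I$ is [EU, Proposition 7.12].

## 2. A duality principle

We work in the derived category of $R$, with homological indexing. Complexes have finitely generated homology. The homology is bounded, except that derived tensor products are only bounded below. Write $\inf Y=\inf\{k:H_k(Y)\ne0\}$, so that
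$$\inf(Y\otimes^LY')\ge\inf Y+\inf Y'.$$
Put
$$DY=\operatorname{RHom}(Y,R)[s],\qquad\text{so that}\qquad H_k(DY)=\operatorname{Ext}^{s-k}(Y,R).$$
Since $R$ is Gorenstein, $DDY\cong Y$. We also use two standard facts about a module $N$.

* $\operatorname{depth}N\ge d-c$ if and only if $\operatorname{Ext}^l(N,R)=0$ for $l>c$. In particular, such bounds localize.
* If $KN=0$, then $\operatorname{Ext}^s(N,R)=\operatorname{Hom}(N,\omega)$ naturally.

The three results of this section also hold, with the same proofs, for graded complexes over a polynomial ring.

**Lemma 1.** *If $\inf Y_P+\operatorname{ht}P>n$ for every prime $P$, then $\operatorname{Ext}^k(Y,R)=0$ for $k\le n$.*

*Proof.* The module $H_q(Y)$ has grade $>n-q$. Apply the spectral sequence $\operatorname{Ext}^p(H_q(Y),R)\Rightarrow\operatorname{Ext}^{p+q}(Y,R)$. ∎

Call $Y$ *small* if $\inf Y\ge0$ and $\inf Y_P+\operatorname{ht}P>s$ whenever $\operatorname{ht}P<s$.

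**Lemma 2.** *If $Y$ is small, the natural map $\operatorname{Ext}^s(H_0(Y),R)\to\operatorname{Ext}^s(Y,R)$ is bijective.*

*Proof.* Apply Lemma 1 to $\tau_{\ge1}Y$ with $n=s$. ∎

Let $F$ be the Koszul complex on $a_1,\dots,a_s$, and let $\epsilon:F\to R[s]$ be the projection onto its top term. Multiplication followed by $\epsilon$ identifies $F$ with $DF$.

Consider two morphisms $C\to F$ and $C'\to F$, with cones $Q$ and $Q'$. They give a morphism
$$\theta:C\to F\cong DF\to DC'.$$
For a prime $P$ put
$$\alpha_P=\min\{\inf C_P,\ \inf(DQ')_P\},\qquad \beta_P=\min\{\inf C'_P,\ \inf(DQ)_P\}.$$
Call the pair $(C,C')$ *balanced* if
$$\alpha_P+\beta_P+\operatorname{ht}P>s\quad\text{whenever }\operatorname{ht}P<s.$$

Suppose that the pair is balanced and $\inf C,\inf C'\ge0$. Put $M=H_0(C)$ and $M'=H_0(C')$. Then $C\otimes^LC'$ is small. In particular $M\otimes M'$ vanishes in codimension $<s$, so $M\otimes^LM'$ is also small. By Lemma 2 and adjunction,
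$$\operatorname{Hom}(C,DC')=\operatorname{Ext}^s(M\otimes M',R)=\operatorname{Hom}(M,DM').$$
Thus $\theta$ factors **uniquely** as
$$C\to M\xrightarrow{\ b\ }DM'\to DC'.\tag{1}$$
If $K$ kills $M$ and $M'$, we may view $b$ as a pairing $M\times M'\to\omega$. Then $b$ is an isomorphism if and only if both modules are MCM and this pairing is perfect.

**Proposition 3.** *Suppose that $(C,C')$ is balanced and $\inf DQ,\ \inf DQ'\ge1$. Then there is a complex $X$, supported in codimension $\ge s$, with exact triangles*
$$DQ'\to C\xrightarrow{\ \rho\ }X,\qquad DQ\to C'\xrightarrow{\ \rho'\ }DX\tag{2}$$
*such that $\theta=D\rho'\circ\rho$. If moreover $\inf C,\inf C'\ge0$, then $X\cong M$, $DX\cong M'$, and $b$ is an isomorphism.*

*Proof.* Lemma 1 applies to $DQ'\otimes^LDQ$ with $n=s$. At primes of height $<s$ this follows from balance, and at the other primes from $\inf DQ+\inf DQ'\ge2$. Hence
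$$\operatorname{Hom}(DQ',Q)=\operatorname{Ext}^s(DQ'\otimes^LDQ,R)=0.$$
So the morphism $DQ'\to DF\cong F$, whose cone is $DC'$, lifts to a morphism $DQ'\to C$. Let $X$ be the cone of this lift.

The octahedral axiom for $DQ'\to C\to F$ gives a triangle $X\to DC'\to Q$ such that the composite $C\to X\to DC'$ is $\theta$. Its dual is the second triangle in (2).

Suppose that $P$ is minimal in the support of $X$ and has height $e<s$. Then $X_P$ has homology of finite length, so $H_{s-e-k}((DX)_P)$ is the Matlis dual of $H_k(X_P)$. Choose $k$ with $H_k(X_P)\neq0$. By (2),
$$k\ge\alpha_P\qquad\text{and}\qquad s-e-k\ge\beta_P.$$
This contradicts balance. So $X$, and hence $DX$, is supported in codimension $\ge s$.

Now let $\inf C,\inf C'\ge0$. By (2) we have $\inf X,\inf DX\ge0$, and $\rho,\rho'$ induce isomorphisms on $H_0$. Lemma 1 with $n=s-1$, applied to $X$ and to $DX$, shows that $DX$ and $X$ have no homology in positive degrees. Thus $X\cong M$ and $DX\cong M'$. The isomorphism $M\cong DDX\cong DM'$ factors $\theta$ as in (1), so it equals $b$. ∎

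## 3. Symmetric powers

The following complexes are variants of the residual approximation complexes of [H1, HN, CNT].

Write $I=(a_1,\dots,a_s,f_1,\dots,f_n)$, and let $(L,\partial)$ be the Koszul complex on these generators. Let $S=R[T_1,\dots,T_n]$, and let $\tilde F$ be the Koszul complex over $S$ on $a_1,\dots,a_s,f_1-T_1,\dots,f_n-T_n$. Then $\tilde F=L\otimes S$ with differential $\partial-\partial'$, where $\partial'$ is the Koszul differential for $0,\dots,0,T_1,\dots,T_n$.

Send $T_k$ to $f_k$ and the last $n$ exterior generators to $0$. Since the $f_k-T_k$ form a regular sequence, this is a quasi-isomorphism of DG algebras $\pi:\tilde F\to F$.

Let $Z_k$ denote the cycles of $L$, and let $\tau_{\ge k}L=(\cdots\to L_{k+1}\to Z_k\to0)$. For $w\ge1$ define
$$\tilde C_w=\bigoplus_{j\ge0}(\tau_{\ge w-j}L)\otimes S_j\subset\tilde F,\qquad\tilde Q_w=\tilde F/\tilde C_w .$$
Since $\partial$ and $\partial'$ anticommute, $\tilde C_w$ is a subcomplex. Products of cycles are cycles, so $\tilde C_w\tilde C_{w'}\subset\tilde C_{w+w'}$.

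**Lemma 4.**

(a) *$H_0(\tilde C_w)=\Sigma_w$, compatibly with products.*

(b) *$\tilde Q_w$ is a finite iterated extension of copies of $H_i(I)[i]$ with $0\le i<w$.*

(c) *If $J_P=I_P$, then $(\tilde C_w)_P\simeq\tau_{\ge w}F_P$.*

*Proof.* (a) In degree $0$ the complex is $S_{\ge w}$, and in degree $1$ it is $(L_1\otimes S_{\ge w})\oplus(Z_1\otimes S_{w-1})$. The linear forms $\partial'Z_1$ define $\operatorname{Sym}(I/J)$ as a quotient of $S$. Hence
$$H_0(\tilde C_w)=\Sigma_{\ge w}\Big/\sum_k(f_k-T_k)\Sigma_{\ge w}.$$
For $j\ge1$ there is a map $\lambda:\Sigma_{j+1}\to\Sigma_j$ with $\lambda(\bar x\,y)=xy$ for $x\in I$ and $y\in\Sigma_j$. It is well defined because $J\Sigma_j=0$ and $x\bar x'=x'\bar x$ in $I/J$. The displayed relations identify each element of degree $>w$ with its image under $\lambda$. So the quotient is $\Sigma_w$.

(b) Filter by degree in $S$. The factors are $(L/\tau_{\ge w-j}L)\otimes S_j$ for $0\le j<w$. The homology of such a factor is $H_i(I)\otimes S_j$ in degrees $i<w-j$, and zero in the other degrees.

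(c) Localize at $P$. Each $f_k$ is a combination of the $a_i$. After a change of basis in $L_1$, the last $n$ exterior generators are killed by $\partial$, while $\partial'$ keeps its form. So $\tilde F=F\otimes G$, where $G$ is the Koszul complex on $-T_1,\dots,-T_n$ over $S$.

Let $G^{(p)}=\bigoplus_l\bigwedge^lR^n\otimes S_{p-l}$ be the strands of $G$. Then
$$\tilde C_w=\bigoplus_p(\tau_{\ge w-p}F)\otimes G^{(p)}.$$
Finally, $G^{(0)}=R$, and $G^{(p)}$ is split exact for $p>0$. ∎

**The map $\mu$.** If $\operatorname{ht}P<s$, then $J_P=I_P$ has grade $\ge g$, so $H_i(F_P)=0$ for $i>t$. By Lemma 4(c), $\tilde C_{t+1}$ is supported in codimension $\ge s$, and hence is small. By Lemma 2, the morphism $\epsilon\pi:\tilde C_{t+1}\to R[s]$ defines an element
$$\mu\in\operatorname{Ext}^s(\Sigma_{t+1},R)=\operatorname{Hom}(\Sigma_{t+1},\omega).$$

Lemma 4(c) also shows that $\tilde C_u\otimes^L\tilde C_v$ is small, because $u+v+g>s$. As $\pi$ is multiplicative, naturality in Lemma 2 gives the following:
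$$\text{the morphism }\ \tilde C_u\otimes^L\tilde C_v\to F\otimes F\to R[s]\ \text{ corresponds to the pairing }\mu(xy).\tag{3}$$

**Proof of Theorem B.** By Lemma 4(b), $H_k(D\tilde Q_w)$ has a finite filtration by subquotients of the modules
$$\operatorname{Ext}^{s-k-i}(H_i(I),R),\qquad 0\le i<w.\tag{4}$$

(1) Let $w\in\{u,v\}$. The global depth bound says that $\operatorname{Ext}^l(H_i(I),R)=0$ for $l>g+u-1=s-v$ and $i<v$. So $\inf D\tilde Q_w\ge1$.

We check that $(\tilde C_u,\tilde C_v)$ is balanced. Let $\operatorname{ht}P<s$.

* If $P\not\supset I$, all the complexes involved are exact at $P$.
* If $\operatorname{ht}P=s-1$, then $\alpha_P,\beta_P\ge1$, which suffices.
* If $P\supset I$ and $\operatorname{ht}P\le s-2$, the local depth bound and (4) give $\inf(D\tilde Q_w)_P\ge t+1-w$. With Lemma 4(c), this gives $\alpha_P\ge u$ and $\beta_P\ge v$. This suffices because $u+v+g=s+1$.

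Now apply Proposition 3 and (3).

(2) Put $C=\tilde C_{t+1}$ and $Q=\tilde Q_{t+1}$. By (4), $\inf DQ\ge0$, and the triangle $DQ\to DF\to DC$ gives $\inf DC\ge0$. Both $C$ and $DC$ are supported in codimension $\ge s$. By Lemma 1 they are therefore modules. So $\Sigma_{t+1}$ is MCM, and we have an exact sequence
$$H_0(DQ)\to R/J\to\operatorname{Hom}(\Sigma_{t+1},\omega)\to0,\qquad 1\mapsto\mu .$$
Thus $\operatorname{Hom}(\Sigma_{t+1},\omega)=R\mu\cong R/K'$ is MCM, for some ideal $K'\supset K$.

In the filtration of Lemma 4(b), only the factor $H_t(I)[t]\otimes S_0$ contributes to $H_0(DQ)$, and it occurs once. So $H_0(DQ)$ is a subquotient of $\operatorname{Ext}^g(H_t(I),R)$ and is killed by $I$. Hence $IK'\subset J$, that is, $K'=K$.

Therefore $R/K$ is MCM, and biduality shows that $\mu$ is an isomorphism. Together with part (1), this shows that the truncated symmetric algebra $A$ is MCM and that $A\cong\operatorname{Hom}_{R/K}(A,\omega)$ as an $A$-module. So $A$ is Gorenstein. ∎

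## 4. Ordinary powers

Put $I^j=R$ for $j\le0$. Define a subcomplex $C_w\subset F$ and its quotient by
$$(C_w)_i=I^{w-i}F_i,\qquad Q_w=F/C_w.$$
Then $H_0(C_w)=M_w$ for $w\ge1$. The terms of $Q_w$ are $F_i\otimes R/I^{w-i}$ for $0\le i<w$. So $H_k(DQ_w)$ is filtered by subquotients of sums of the modules
$$\operatorname{Ext}^{s-k-w+j}(R/I^j,R),\qquad1\le j\le w.\tag{5}$$
In particular,
$$(*_w)\quad\Longrightarrow\quad\inf DQ_w\ge t+1-w.\tag{6}$$

To verify balance we need $\inf C_w\ge w$ at primes where $J=I$. The next lemma is essentially due to Herzog, Simis and Vasconcelos [HSV]. We include the argument.

**Lemma 5.** *Let $m\ge1$. Suppose that $I$ satisfies $G_{g+m-1}$ and that $\operatorname{depth}H_i(I)\ge d-g$ for $i<m$. Then $(*_m)$ holds. If $C_w$ is formed from any generating sequence of $I$, then $\inf C_w\ge w$ for $w\le m$.*

*Proof.* Let $Z_i$, $B_i$, $H_i$ be the Koszul cycles, boundaries and homology of the sequence. Let $S=R[T]$, with one variable for each generator. The Koszul differential on the variables gives the approximation complexes $\mathcal Z_j,\mathcal B_j,\mathcal M_j$. Their $i$-th terms are $Z_i\otimes S_{j-i}$, $B_i\otimes S_{j-i}$ and $H_i\otimes S_{j-i}$. We have
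$$H_0(\mathcal Z_j)=\operatorname{Sym}^jI,\qquad H_0(\mathcal M_j)=\operatorname{Sym}^jI\otimes R/I.$$
The homology of $\mathcal M_j$ does not depend on the generators.

We claim that $\mathcal M_j$ is acyclic for $j<m$. Otherwise, localize at a prime $P$ minimal in the support of its positive homology, and use minimal generators of $I_P$. The nonzero terms have depth $h=\operatorname{ht}P-g$, and the complex has length at most $\min\{j,\nu(I_P)-g\}$. This is at most $h$: use $G_{g+m-1}$ if $h\le m-2$, and $j<m$ otherwise. The Peskine–Szpiro acyclicity lemma gives a contradiction.

The positive strands of the Koszul complex on the variables are exact, so $H_i(\mathcal B_j)\cong H_i(\mathcal Z_{j+1})$. This gives exact sequences
$$H_{i+1}(\mathcal M_j)\to H_i(\mathcal Z_{j+1})\to H_i(\mathcal Z_j).$$
For $i=0$ the last map is, up to sign, the natural map $\operatorname{Sym}^{j+1}I\to\operatorname{Sym}^jI$. By induction, $\mathcal Z_j$ resolves $\operatorname{Sym}^jI=I^j$ for $j\le m$. So $\mathcal M_j$ resolves $I^j/I^{j+1}$ for $j<m$. This gives $\operatorname{depth}I^j/I^{j+1}\ge d-g-j$, and hence $(*_m)$.

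In homological degrees $\le w$, the complex $C_w$ is the degree $w$ strand of the Koszul complex of $T$ on the Rees algebra $\bigoplus I^j$. For $0\le w\le m$ we may replace the Rees algebra by $\mathcal Z$. The strand is then quasi-isomorphic to $(\mathcal Z/T\mathcal Z)_w=Z_w[w]$. So $H_i(C_w)=0$ for $i<w$. ∎

Under (A1) nothing is assumed about Koszul homology. Instead we apply Proposition 3 inductively with $J=I$.

**Proposition 6.** *Suppose that $I$ satisfies $G_\infty$ and $(*_m)$, where $m\ge1$. Form $C_w$ from any generating sequence of $I$, of length $n$. Then*
$$\inf C_w\ge w\qquad\text{for }\ n-g+1-m\le w\le m.$$
*If $m\ge\nu(I)-g$, then $I$ is strongly Cohen–Macaulay.*

*Proof.* We use induction on $d$. Since $R/I$ is Cohen–Macaulay, the hypotheses localize at primes containing $I$, with the same $g$.

A non-minimal generating sequence can be changed invertibly into one of the form $(a',0)$, and
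$$C_w(a',0)=C_w(a')\oplus C_{w-1}(a')[1].$$
Both $w$ and $w-1$ lie in the range belonging to $n-1$. So we may assume $n=\nu(I)\le d$. The assertion is trivial for $w\le0$.

Let $w$ be in the stated range with $1\le w\le n-g$, and put $w'=n-g+1-w$. Then $w'\geq 1$, and $w'$ is also in the range. Take $s=n$ and $J=I$. By (6),
$$\inf DQ_{w'}\ge w,\qquad\inf DQ_w\ge w'.$$
A prime $P\supset I$ of height $<n$ is not maximal. So induction gives $\inf(C_w)_P\ge w$ and $\inf(C_{w'})_P\ge w'$. Off $V(I)$ all the complexes are exact. Thus $(C_w,C_{w'})$ is balanced.

In Proposition 3 we now have $X\cong H_0(C_w)=0$. Hence $C_w\cong DQ_{w'}$, and $\inf C_w\ge w$.

Now suppose $m\ge n-g$. The previous step covers all $1\le w\le n-g$. Since $Q_w$ lives in degrees $<w$, it follows that $Q_w\simeq\tau_{<w}F$ for $0\le w\le n-g$. So for $0\le i<n-g$ there is a triangle
$$H_i(I)[i]\to Q_{i+1}\to Q_i.$$
By (6), $\operatorname{Ext}^l(Q_w,R)=0$ for $l\ge g+w$. The triangle then gives $\operatorname{Ext}^l(H_i(I),R)=0$ for $l>g$, so $H_i(I)$ is Cohen–Macaulay. So is $H_{n-g}(I)\cong\omega_{R/I}$. Thus $I$ is strongly Cohen–Macaulay.

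Finally, a value $w>n-g$ occurs in the range only if $m>n-g$. In that case $I$ is strongly Cohen–Macaulay and Lemma 5 applies. ∎

**Proof of Theorem A.** Let $w\in\{u,v\}$. Condition (A0) says that $\operatorname{Ext}^l(R/I^j,R)=0$ for $l\ge s-v+j$ and $j\le v$. By (5), $\inf DQ_w\ge1$.

We check that $(C_u,C_v)$ is balanced. Let $\operatorname{ht}P<s$, so that $J_P=I_P$.

* If $P\not\supset I$, all the complexes are exact at $P$.
* If $\operatorname{ht}P=s-1$, then $(M_w)_P=0$. So $\alpha_P,\beta_P\ge1$, which suffices.
* If $P\supset I$ and $\operatorname{ht}P\le s-2$, either hypothesis forces $\operatorname{ht}I_P=g$. Under (A1), apply Proposition 6 to $I_P$ with $n=s$ and $m=v$; its range is exactly $u\le w\le v$. Under (A2), apply Lemma 5 with $m=v$. In both cases $\inf(C_w)_P\ge w$, and $I_P$ satisfies $(*_v)$. By (6), $\alpha_P\ge u$ and $\beta_P\ge v$, which suffices.

By Proposition 3, $M_u$ and $M_v$ are MCM and the pairing $b$ is perfect.

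The map $\pi$ sends $\tilde C_w$ into $C_w$ and induces the natural surjection $\Sigma_w\to M_w$. By (3) and naturality in Lemma 2, $b$ pulls back to $\mu(xy)$. This last step uses only that $(C_u,C_v)$ is balanced. ∎

**Remark 7.** Suppose that $I$ satisfies $G_s$ and that $I_P$ is strongly Cohen–Macaulay of height $g$ for all primes $P\supset I$ of height $<s$. By Proposition 6, this holds under $G_s$ and $(*_t)$.

At such primes, Lemma 5 gives $H_i(C_{t+1})=0$ for $i\le t$, while $H_i(C_{t+1})=H_i(F)=0$ for $i>t$. So $C_{t+1}$ is small. By Lemma 2, $\mu$ factors through $M_{t+1}$, and the pairing is
$$M_u\otimes M_v\xrightarrow{\ \text{mult}\ }I^{t+1}/JI^t\longrightarrow\omega.$$

## 5. Proof of Theorem C

We work over $R_{\mathfrak m}$ for part (1), and with graded complexes for part (2). Let $w\in\{u,v\}$.

Lemma 5 applies, for every $m$, at each point of $V(I)\setminus\{\mathfrak m\}$. So $(C_u,C_v)$ is balanced, and $b$ is defined and is induced by $\mu(xy)$. We must decide when $b$ is an isomorphism.

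By (6), $\tau_{\le0}DQ_w$ has homology of finite length. Put
$$U_w=D(\tau_{\le0}DQ_w),\qquad\bar Q_w=D(\tau_{\ge1}DQ_w).$$
There is a triangle $U_w\to Q_w\to\bar Q_w$. By local duality, $H_k(DY)$ is Matlis dual to $H^{d-s+k}_{\mathfrak m}(Y)$. Hence
$$H_{-p}(U_w)\cong H^p_{\mathfrak m}(Q_w)\ \text{ for }p\le d-s,\qquad H_{-p}(U_w)=0\ \text{ for }p>d-s.\tag{7}$$

Let $\bar C_w\to F$ be the fiber of $F\to\bar Q_w$. The octahedral axiom gives a triangle
$$C_w\to\bar C_w\to U_w,\tag{8}$$
whose first map commutes with the maps to $F$. The pair $(\bar C_u,\bar C_v)$ agrees with $(C_u,C_v)$ away from $\mathfrak m$, so it is balanced. By construction $\inf D\bar Q_w\ge1$. So Proposition 3 applies to it.

Filtering $Q_w$ by its terms gives a spectral sequence converging to $H^p_{\mathfrak m}(Q_w)$. In total degree $p$, its first page consists of the modules
$$F_i\otimes H_{\mathfrak m}^{p+i}(R/I^{w-i}),\qquad0\le i<w.\tag{9}$$
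Its differentials raise $p$ by one and lower $i$. Condition (V) says that the modules (9) vanish for $-1\le p\le d-s$.

**Part (1).** By (V) and (7), $\inf U_w\ge2$. By (8), $\inf\bar C_w\ge0$ and $H_0(\bar C_w)=M_w$. Proposition 3 gives an isomorphism $M_u\to DM_v$. It equals $b$ by the uniqueness in (1).

**Part (2).** The modules $H^k_{\mathfrak m}(R/I^j)$ have finite length for $k<d-g$. Choose $c\ge0$ such that, for all $1\le j\le d-g$:

* every $H^k_{\mathfrak m}(R/I^j)$ vanishes in degrees $>c$;
* those with $k<d-g$ also vanish in degrees $<-c$.

Let $\delta\ge\delta_0:=d+2c+1$. We have $F_i=R(-i\delta)^{\binom si}$, and we twist $D$ to be $\operatorname{RHom}(-,R(-s\delta))[s]$, so that $F\cong DF$. Local duality then exchanges the degrees $n$ and $\sigma-n$, where $\sigma=s\delta-d$. Put $\ell_w=(w-1)\delta+c$. Since $u+v-2=s-g-1$, we have
$$\ell_u+\ell_v<\sigma.\tag{10}$$

*Step 1: reduction to $U_w$.* If $p\le d-s$, then $p+i<d-g$, so the module (9) lives in degrees $\ge i\delta-c$. The target of any differential leaving it lives in degrees $\le(i-1)\delta+c$. So all differentials starting in total degree $\le d-s$ vanish. By (7), it now suffices to prove that $H_k(U_w)=0$ for $k\le1$.

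The spectral sequence also shows that every $H^p_{\mathfrak m}(Q_w)$ lives in degrees $\le\ell_w$. So the homology of $U_w$ lives in degrees $\le\ell_w$, and that of $D\bar Q_w$ lives in degrees $\ge\sigma-\ell_w$.

*Step 2: comparison with $X$.* Let $X$ be given by Proposition 3 for $(\bar C_u,\bar C_v)$. By (2), (7) and (8), both $X$ and $DX$ have $\inf\ge s-d$, and they have $\inf\ge0$ away from $\mathfrak m$. They are supported in codimension $\ge s$. By Lemma 1 with $n=s-1$, neither has homology in positive homological degrees.

Therefore $C_u\to X$ and $C_v\to DX$ factor through morphisms $M_u\to X$ and $M_v\to DX$. Call their cones $X'$ and $X''$. By the uniqueness in (1), $b$ is the composite $M_u\to X\to DM_v$.

By (2), $H_k(X)=H_k(\bar C_u)$ for $k\le0$, and $H_1(\bar C_u)$ is a quotient of $H_1(D\bar Q_v)$. By (10), the map $H_1(\bar C_u)\to H_1(U_u)$ is zero. So (8) gives an exact sequence
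$$0\to H_1(U_u)\to M_u\to H_0(X)\to H_0(U_u)\to0,$$
and $H_k(X)=H_k(U_u)$ for $k<0$. Thus $H_k(X')\cong H_k(U_u)$ for $k\le1$, and $H_k(X')=0$ for $k>1$. The same holds for $X''$ and $U_v$.

*Step 3: conclusion.* Suppose that $b$ is an isomorphism. Then the cone of $M_u\to X$ is isomorphic to the fiber of $X\to DM_v$. That is, $X'\cong DX''$. The homology of $X'$ lives in degrees $\le\ell_u$, and that of $DX''$ lives in degrees $\ge\sigma-\ell_v$. By (10), $X'=X''=0$. This proves (V). ∎

## 6. Proof of Theorem D

The idea, in the spirit of Lipman–Sathaye [LS], is to use differential forms on a blow-up algebra.

We use the module of regular differential forms [KW, L]. Let $A$ be a finitely generated domain of dimension $N$ over $\Bbbk$. It has a canonical module $\omega_A$, intrinsically defined as a module of rational $N$-forms. This module is compatible with localization and contains the image of $\Omega^N_{A/\Bbbk}$. Where $A$ is a complete intersection, it is given by the Jacobian adjunction formula.

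Take $A=R[Iz,z^{-1}]$, so $N=d+1$. Put $y=z^{-1}$ and $\eta=dx_1\wedge\dots\wedge dx_d\wedge dy$. Let $P\supset I$ be a prime of height $<d$, and put $A_P=A\otimes_RR_P$. We claim that
$$\omega_A\otimes_RR_P=A_P\,z^g\eta.\tag{11}$$

The ideal $I_P$ satisfies $G_\infty$, and it is strongly Cohen–Macaulay by Proposition 6. Hence $\operatorname{gr}_{I_P}R_P=A_P/(y)$ is Gorenstein [HSV]. Since $A_P[y^{-1}]=R_P[z,z^{-1}]$ is regular, $A_P$ is Gorenstein.

The module $\omega_A$ is stable under the automorphisms $z\mapsto\lambda z$, so it is a graded submodule of $R[z,z^{-1}]\eta$. The ring $A_P$ has a unique maximal homogeneous ideal. Therefore the invertible module $\omega_A\otimes R_P$ has a generator $rz^q\eta$ with $r\in R_P$. Inverting $y$ shows that $r$ is a unit.

To find $q$, localize further at a minimal prime $P_0\subset P$ of $I$. There $I$ is generated by a regular sequence $h_1,\dots,h_g$, and
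$$A_{P_0}=R_{P_0}[y,T_1,\dots,T_g]/(yT_1-h_1,\dots,yT_g-h_g).$$
Adjunction gives the generator $y^{-g}\eta$. Since $y$ is not a unit, $q=g$. This proves (11).

By Euler's formula, replacing the column $(\partial a_j/\partial x_i)_j$ of the Jacobian matrix by $(a_j)_j$ gives a matrix of determinant $x_i\Delta/\delta$. Since $dz/z=-z\,dy$, we get
$$d(a_1z)\wedge\dots\wedge d(a_dz)\wedge dx_i=\pm\,\delta^{-1}x_i\Delta\,z^{d+1}\eta .$$
This form lies in $\omega_A$. By (11), $x_i\Delta z^{t+1}\in A_P$, that is, $x_i\Delta\in I_P^{t+1}$. Some $x_i$ is not in $P$, so $\Delta\in I_P^{t+1}$.

Hence $\Delta\in I^{t+1}:\mathfrak m^\infty$. Since $J=I$ away from $\mathfrak m$, the element $\Delta$ defines a class of degree $d(\delta-1)$ in $H^0_{\mathfrak m}(R/JI^t)$.

We finish as in [EU]. Our hypotheses are their Standard Hypothesis for $s=d$, which in this case coincides with their Strong Hypothesis. By [EU, Theorem 7.2 and Remark 4.4], $H^0_{\mathfrak m}(R/JI^t)$ has a simple socle. This socle equals the socle of $I^{t+1}/JI^t$ and lies in degree $d(\delta-1)$.

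A simple socle of a graded module of finite length is its whole top-degree component. So $\Delta\in I^{t+1}$. Finally, [EU, Theorem 7.8] states that if the Jacobian determinant of $d$ general elements of $J$ lies in $I^{t+1}$, then it generates this socle. Passing to general $\Bbbk$-linear combinations of the $a_i$ multiplies $\Delta$ by a nonzero scalar, so the theorem follows. ∎

## 7. Examples

Let $\Bbbk$ be an infinite field.

**1. Duality without Cohen–Macaulayness.** Let $I=(x_1,x_2)\cap(x_3,x_4)\subset\Bbbk[[x_1,\dots,x_5]]$. It satisfies $G_\infty$, so five general elements of $\mathfrak mI$ define a $5$-residual intersection.

The ideal $I^j\cong(x_1,x_2)^j\otimes(x_3,x_4)^j$ has projective dimension $2$. So $\operatorname{depth}R/I^j=2$ for all $j\ge1$, whereas $\dim R/I=3$. Also, $I$ is a complete intersection locally in codimension $\le3$.

Theorem A with $u=v=2$ shows that $I^2/JI$ is self-dual for every $5$-residual intersection. None of the earlier duality theorems listed in §1 applies.

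**2. Johnson's ideal** [EU, Example 6.7]. Here $d=15$, $g=5$, and $I$ is locally a complete intersection on the punctured spectrum. The rings $R/I$, $R/I^2$ and $R/I^3$ are Cohen–Macaulay, and $\operatorname{depth}R/I^4=6$. So [EU, Theorem 2.2] applies only for $s\le8$.

Theorem A gives the further dualities
$$(s;u,v)=(9;2,3),\ (10;3,3),\ (10;2,4),\ (11;3,4),\ (12;4,4).$$
For $(s;u,v)=(9;1,4)$, condition (A0) fails only at $j=4$, and only by one. Since $H^6_{\mathfrak m}(R/I^4)\ne0$, Theorem C shows that the conclusion fails for $J$ generated in one large degree.

**3. The conditions $G_{s-1}$ and $G_{g+v-1}$ cannot be lowered in general.** Let $I=(x_1,x_2)^2\subset\Bbbk[[x_1,\dots,x_4]]$, with $s=4$ and $(u,v)=(1,2)$. All $R/I^j$ and all $H_i(I)$ are Cohen–Macaulay, and $I$ satisfies $G_2$ but not $G_3$.

Four general cubics in $I$ define a $4$-residual intersection. Indeed, they have no common zero in $\mathbb P^3\setminus V(I)$. They generate $I$ along the line $V(I)$, because a general $3\times4$ matrix of linear forms on $\mathbb P^1$ has rank $3$ everywhere.

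By Theorem B, the dual of $I/J$ is $\Sigma_2$, which needs six generators. But $I^2/JI$ is generated by five elements, so it is not dual to $I/J$. Compare [EU, Example 6.3].
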